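\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\allowdisplaybreaks

\begin{document}

\title{Short Proofs for Erasure Multiple Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of encoding a binary source into $n$ descriptions under erasure distortion when any $k$ of them must meet the rate-distortion bound. Ahmed and Wagner gave a code for this problem and proved that it is Pareto optimal under worst-case distortion. Under average-case distortion they obtained partial results by separate arguments. We derive all of their optimality results for this problem from the nonnegativity of one variance. The proof has no case analysis and applies to both criteria. It shows that the optimal single-description distortion is at least $1-1/n$ for all $2\le k\le n$, which includes their conjecture for $k=2$. One Reed--Solomon code gives achievability under both criteria. We also give a direct proof of their tradeoff theorem for the robust binary erasure CEO problem, which uses neither a general multi-terminal outer bound nor the earlier solution of the erasure CEO problem.
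\end{abstract}

\section{Introduction}
A file sent over a lossy packet network is usually coded so that any $k$ of its $n$ packets suffice to recover it. A user who has collected fewer than $k$ packets would still like to read part of the file, and to know that this part is correct. How much can be offered to this user if the packets may not be made any longer?

Ahmed and Wagner~\cite{AW} formulated this question as a multiple descriptions (MD) problem with erasure distortion and \emph{no excess rate} for every $k$ out of $n$ descriptions. Their central finding is that, once the rate exceeds $1/n$, each description can reveal a fraction $1/n$ of the source, and that this performance is Pareto optimal under a worst-case distortion criterion. They also treated a decentralized version, the robust binary erasure CEO problem, in which each encoder sees only an independently erased copy of the source. Their main result for that version is that a code that is optimal for $k$ messages must have $D_m\ge D_k^{m/k}$ for $m\ge k$, where $D_m$ is the distortion with $m$ messages.

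This paper gives short, self-contained proofs of both results. The idea for the first is to write the source symbols as $\pm1$ and the erasure as $0$, and then to add the reconstructions as real numbers.

\subsection{Results}
Theorem numbers and comparisons below refer to the arXiv text of~\cite{AW}. Our contributions are:
\begin{enumerate}
\item a one-line inequality (Lemma~\ref{lem:var}) from which all of the erasure MD optimality results, \cite[Theorems 2--4 and 6--9]{AW}, follow together with the point-to-point rate-distortion bound (Theorem~\ref{thm:conv}). It replaces the four-way classification of coordinates and the adversarial source string used there for worst-case distortion, and the three separate estimates used for average-case distortion;
\item as a by-product, the same conclusions under the two criteria. For average-case distortion, \cite{AW} proves $D_1\ge1-1/n$ when $(1-1/n)^k\le1/2$ or $(n,k)=(4,2)$. For $k=2$ and $n>3$ it proves $D_1\ge1-2/n$ and conjectures $1-1/n$. We obtain $1-1/n$, and Pareto optimality, for all $2\le k\le n$;
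\item one construction by polynomial interpolation (Theorem~\ref{thm:ach}), in place of the random binning of \cite[Theorem 1]{AW} and the $n$ shifted maximum distance separable (MDS) codes of \cite[Theorem 5]{AW}; and
\item a direct proof of the CEO tradeoff \cite[Theorem 13]{AW} (Theorem~\ref{thm:ceo} and Corollary~\ref{cor:ceo}). The original proof passes through a general single-letter outer bound, a continuity lemma and a convexity result quoted from~\cite{WA}, and an extension of that lemma to auxiliary random variables. We need one lemma about the block code itself, and we prove it in full.
\end{enumerate}
We do not revisit the Gaussian application in~\cite{AW}, or the general outer bound, which our argument does not need.

\subsection{Relation to Prior Work}
The two-description problem was studied by El Gamal and Cover~\cite{EGC} and Ozarow~\cite{Oz}, and its no excess rate case was solved by Ahlswede~\cite{Ahl}. That the absence of excess rate forces the descriptions to be independent is a basic observation of this literature. It is the first step in~\cite{AW} and it is ours as well. We also take from~\cite{AW} the ways of grouping descriptions in the proof of Theorem~\ref{thm:conv}, and the architecture of uncoded bits plus a systematic MDS code, for which those authors acknowledge suggestions of C.~Tian. Our construction only streamlines theirs, using a Reed--Solomon code~\cite{RS}. The erasure MD problem is also treated in Ahmed's dissertation~\cite{Ahmed}. We know of no later simplification of the proofs.

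Lemma~\ref{lem:var} is proved in the same way as Bessel's inequality. When all of the reconstructions take only the values $0$ and $+1$, it also follows from the second-moment bound of Chung and Erd\H{o}s~\cite{CE}: pairwise independent events whose probabilities sum to $\mu$ have a union of probability at least $\mu/(1+\mu)$ (see \cite[Lemma 2.2]{DKP}). Ahmed and Wagner apply Chebyshev's inequality to that case, which costs a factor of two. Working with signed variables removes both this loss and the division into cases.

For the CEO problem, splitting the rate by conditioning on the hidden source is standard~\cite{GP,Ooh,PTR,WA}. The function $g$ of Section~\ref{sec:ceo} and its convexity after a logarithmic change of variable are due to Wagner and Anantharam~\cite{WA}, who found the sum rate of the binary erasure CEO problem. Our Lemma~\ref{lem:ceo} plays the role of their continuity lemma, quoted as \cite[Lemma 2]{AW}. The matching scheme is the quantize-and-bin scheme of Pradhan, Puri, and Ramchandran~\cite{PPR}; its analysis is included only for completeness.

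Section~\ref{sec:form} sets up the MD problem, Section~\ref{sec:md} proves the results for it, and Section~\ref{sec:ceo} treats the CEO problem.

\section{The Binary Erasure Multiple Descriptions Problem}
\label{sec:form}
Let $X^l=(X_1,\ldots,X_l)$ be uniform on $\{+1,-1\}^l$. Reconstruction symbols lie in $\{+1,-1,0\}$. For $1\le\lambda\le\infty$, let
\[
d^\lambda(x,\hat x)=
\begin{cases}
0&\text{if }\hat x=x,\\
1&\text{if }\hat x=0,\\
\lambda&\text{if }\hat x=-x.
\end{cases}
\]
The erasure distortion measure is $d^\infty$. Finite $\lambda$ is needed only in Section~\ref{sec:ceo}. We write $\log$ for the base-2 logarithm and $h$ for the binary entropy function.

Let $\cN=\{1,\ldots,n\}$. A code of blocklength $l$ and rate $R$ has messages $F_i=f_i(X^l)$, $i\in\cN$, each taking at most $2^{lR}$ values. For each nonempty $\cK\subseteq\cN$, a decoder maps $F_\cK=(F_i)_{i\in\cK}$ to a reconstruction $\hat X^l_\cK$.

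\begin{definition}[\textbf{Average-case distortion}]
\label{def:avg}
A real vector $(R,D_1,\ldots,D_n)$ belongs to $\RD_{avg}$ if some code of rate $R$ satisfies, for all nonempty $\cK$,
\[
\bE\left[\frac1l\sum_{t=1}^l d^\infty(X_t,\hat X_{\cK,t})\right]\le D_{|\cK|}.
\]
\end{definition}

\begin{definition}[\textbf{Worst-case distortion}]
The set $\RD_{worst}$ is defined in the same way, with the expectation replaced by the maximum over source strings.
\end{definition}

A bar over a region denotes its closure. Since $\RD_{worst}\subseteq\RD_{avg}$, it is enough to construct codes for the worst case and to prove converses for the average case. We will use the point-to-point rate-distortion bound in the following form.

\begin{lemma}
\label{lem:rd}
If $\hat X^l$ is a function of a finite-valued random variable $F$ and $\frac1l\sum_t\bE[d^\lambda(X_t,\hat X_t)]\le D$, then
\[
I(X^l;F)\ge l\left(1-D-\log(1+2^{-\lambda})\right).
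\]
In particular, $H(F)\ge l(1-D)$ when $\lambda=\infty$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rd}.
\end{proof}

Thus $kR\ge1-D_k$. There is \emph{no excess rate} for $k$ descriptions if $kR=1-D_k$.

\section{The Average-case and Worst-case Distortion Criteria}
\label{sec:md}

\subsection{An Achievability Result}

\begin{definition}
Given $1\le k\le n$ and $D_k\in[0,1]$, let $R=(1-D_k)/k$ and
\[
\Delta_m=
\begin{cases}
1-mR&\text{if }R\le1/n,\\
1-m/n&\text{if }R>1/n\text{ and }m<k,\\
\frac{n-m}{n-k}D_k&\text{if }R>1/n\text{ and }m\ge k.
\end{cases}
\]
\end{definition}
Note that $R>1/n$ forces $k<n$, and that $\Delta_k=D_k$ in every case.

\begin{theorem}
\label{thm:ach}
The vector $(R,\Delta_1,\ldots,\Delta_n)$ lies in $\RD_{worst}$ if $D_k$ is rational, and in $\overline{\RD}_{avg}$ for every $D_k\in[0,1]$.
\end{theorem}
\begin{proof}
The vector is continuous in $D_k$, so we may assume that $D_k$ is rational.

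\noindent\textbf{Case I}: $R\le1/n$. Choose $l$ so that $lR$ is an integer, and let the descriptions be $n$ disjoint blocks of $lR$ source bits.

\noindent\textbf{Case II}: $R>1/n$. Choose $l$ so that
\[
u=\frac{lD_k}{n-k}\qquad\text{and}\qquad b=\frac{l(R-1/n)}{n-k}
\]
are integers and $2^b\ge n^2$. Since $D_k=1-kR$, we have $u+kb=l/n$ and $u+nb=lR$. Fix distinct points $\alpha_{ij}\in\mathrm{GF}(2^b)$, $i,j\in\cN$.

\emph{Encoding:} Cut the source into $n$ equal blocks. Read block $i$ as $u$ uncoded bits followed by $k$ field elements $s_{i1},\ldots,s_{ik}$. Let $P$ be the polynomial of degree less than $nk$ with $P(\alpha_{ij})=s_{ij}$ for all $i\le n$ and $j\le k$. Description $i$ consists of the uncoded bits of block $i$ and the values $P(\alpha_{i1}),\ldots,P(\alpha_{in})$. Its length is $u+nb=lR$ bits.

\emph{Decoding:} Description $i$ contains block $i$, so $m$ descriptions give distortion $1-m/n$. If $m\ge k$, they also contain at least $nk$ values of $P$, which determine every $s_{ij}$. Only $(n-m)u=l\Delta_m$ bits then remain erased.
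\end{proof}

\subsection{Optimality Results}
Call $Z$ an \emph{erased version} of $X$ if $Z\in\{X,0\}$ with probability one. The converse rests on the following lemma.

\begin{lemma}
\label{lem:var}
If $Z_1,\ldots,Z_r$ are pairwise independent erased versions of a uniform $X\in\{+1,-1\}$, then $\sum_j\Pr(Z_j\ne0)\le1$.
\end{lemma}
\begin{proof}
Let $a_j=\Pr(Z_j\ne0)=\bE[XZ_j]=\bE[Z_j^2]$. Since $\bE[X]=0$,
\[
0\le\Var\Big(X-\sum_jZ_j\Big)=1-2\sum_ja_j+\sum_j\Var(Z_j)\le1-\sum_ja_j.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:conv}
Let $(R,D_1,\ldots,D_n)$ belong to $\RD_{avg}$ or to $\RD_{worst}$. Then $D_m\ge1-mR$ for all $m\in\cN$. If $kR=1-D_k$ for some $2\le k\le n$, then in addition:
\begin{enumerate}
\item[(i)] $D_1\ge1-1/n$;
\item[(ii)] if $D_1\le1-1/n$, then $D_m\ge1-m/n$ for all $m<k$;
\item[(iii)] if $m\le k/2$ and $m$ divides $n$, then $D_m\ge1-m/n$.
\end{enumerate}
\end{theorem}
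\begin{proof}
Take a code as in Definition~\ref{def:avg}. By Lemma~\ref{lem:rd}, every $\cK$ of size $m$ satisfies
\[
l(1-D_m)\le H(F_\cK)\le\sum_{i\in\cK}H(F_i)\le lmR.
\]
This is the first claim. If $kR=1-D_k$, equality holds throughout for $m=k$, so any $k$ messages are mutually independent.

Let $\cK_1,\ldots,\cK_r$ be disjoint nonempty subsets of $\cN$, any two of which have at most $k$ elements together. For each $t$, the symbols $\hat X_{\cK_1,t},\ldots,\hat X_{\cK_r,t}$ are pairwise independent. They are erased versions of $X_t$ because the distortions are finite. Applying Lemma~\ref{lem:var} and averaging over $t$ gives
\begin{equation}
\label{eq:pack}
\sum_{j=1}^r\left(1-D_{|\cK_j|}\right)\le1.
\end{equation}
For (i), take $n$ singletons. For (iii), take $n/m$ sets of size $m$. For (ii), take one set of size $m$ and $n-m$ singletons, which gives $D_m\ge(n-m)(1-D_1)\ge1-m/n$.
\end{proof}

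When $R\le1/n$, the code of Theorem~\ref{thm:ach} is therefore optimal for every number of descriptions. When $R>1/n$ and $k\ge2$, it is optimal for one description, and it is Pareto optimal in the following sense.

\begin{corollary}
\label{cor:pareto}
Let $R=(1-D_k)/k$, and let $(R',D_1',\ldots,D_n')$ be achievable under either criterion with $D_k'\le D_k$. Then $R'\ge R$. If $R'=R$ and $D_m'\le1-m/n$ for all $m<k$, then $D_m'=1-m/n$ for all $m<k$.
\end{corollary}
\begin{proof}
The vector remains achievable when $D_k'$ is raised to $D_k$. Apply the first claim of Theorem~\ref{thm:conv} and, if $k\ge2$, part (ii).
\end{proof}

The hypothesis $k\ge2$ in Theorem~\ref{thm:conv} is implicit in~\cite{AW}. It is necessary, since for $k=1$ and $R=1$ every description can be the whole source. As in~\cite{AW}, the MD converses concern the achievable regions themselves, and no claim is made about their closures.

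\section{Decentralized Encoding}
\label{sec:ceo}
In the robust binary erasure CEO problem, encoder $i$ observes $Y_{i,t}=N_{i,t}X_t$ and sends $F_i=f_i(Y_i^l)$. The variables $N_{i,t}\in\{0,1\}$ are i.i.d.\ and independent of the source, with $\Pr(N_{i,t}=0)=p\in(0,1)$. Thus the pairs $(N_i^l,F_i)$, $i\in\cN$, are conditionally independent given $X^l$.

\begin{definition}
Let $\RD_{CEO}(\lambda)$ be the region of Definition~\ref{def:avg} for these encoders, with $d^\lambda$ in place of $d^\infty$. Let $\RD_{CEO}=\bigcap_{1\le\lambda<\infty}\RD_{CEO}(\lambda)$.
\end{definition}

\subsection{A Bound on the Rate Spent on the Noise}
For $q\ge p$, define
\[
g(q)=h(p)-q\,h(p/q).
\]
On $[p,1]$ this equals $h(q)-(1-p)h\big(\frac{q-p}{1-p}\big)$, the function used in~\cite{AW,WA}, as one sees by expanding the entropy of $(p,q-p,1-q)$ in two ways. For $q>p$,
\[
q\,g'(q)=q\log(1-p/q)=-(\log e)\sum_{j\ge1}\frac{p^j}{j\,q^{j-1}}
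\]
is negative and increasing in $q$. Hence $g(e^v)$ is strictly decreasing and convex in $v$. Two applications of Jensen's inequality show that any finite-valued random variables $Q_1,\ldots,Q_m\ge p$ satisfy
\begin{equation}
\label{eq:jensen}
\frac1m\sum_i\bE[g(Q_i)]\ge g\Big(e^{\frac1m\bE[\ln\prod_iQ_i]}\Big)\ge g\bigg(\Big(\bE\prod_iQ_i\Big)^{1/m}\bigg).
\end{equation}

A decoder can safely output a symbol only if some message makes it nearly certain that its encoder saw that symbol. The next lemma bounds the rate needed to convey this.

\begin{lemma}
\label{lem:ceo}
Let $\cM\subseteq\cN$ have size $m\ge1$, let $0<\epsilon\le1/2$, and let $\lambda\ge2\epsilon^{-m}$. If the decoder for $\cM$ has average distortion at most $D$ under $d^\lambda$, then $D+m\epsilon\ge p^m$ and
\[
\frac1{ml}\sum_{i\in\cM}H(F_i|X^l)\ge g\big((D+m\epsilon)^{1/m}\big)-h(\epsilon).
\]
\end{lemma}
\begin{proof}
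See Appendix~\ref{app:ceo}.
\end{proof}

\subsection{The Optimal Distortion Tradeoff}

\begin{theorem}
\label{thm:ceo}
If $(R,D_1,\ldots,D_n)\in\overline{\RD}_{CEO}$, then for all $k,m\in\cN$ we have $D_m\ge p^m$ and
\begin{equation}
\label{eq:ceo}
R\ge\frac{1-D_k}{k}+g\big(D_m^{1/m}\big).
\end{equation}
\end{theorem}
\begin{proof}
Let $0<\epsilon\le1/2$ and $\lambda=2\epsilon^{-n}$. Take a code that achieves $(R+\epsilon,D_1+\epsilon,\ldots,D_n+\epsilon)$ under $d^\lambda$, and put $\bar r=\frac1{nl}\sum_{i\in\cN}H(F_i|X^l)$. For $|\cK|=k$, conditional independence gives
\[
lk(R+\epsilon)\ge H(F_\cK)=I(X^l;F_\cK)+\sum_{i\in\cK}H(F_i|X^l).
\]
Apply Lemma~\ref{lem:rd} and average over all such $\cK$ to get
\[
R+\epsilon\ge\frac{1-D_k-\epsilon-\log(1+2^{-\lambda})}{k}+\bar r.
\]
Lemma~\ref{lem:ceo}, averaged over all $\cM$ of size $m$, gives $D_m+(m+1)\epsilon\ge p^m$ and
\[
\bar r\ge g\big((D_m+(m+1)\epsilon)^{1/m}\big)-h(\epsilon).
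\]
Combine these bounds and let $\epsilon\to0$.
\end{proof}

For $q\in[p,1]$, let $R_k(q)=(1-q^k)/k+g(q)$. This function decreases continuously to $R_k(1)=0$. In \cite[Theorem 13]{AW}, optimality for $k$ messages is expressed both by the equation $R=R_k(D_k^{1/k})$ and by an infimum. The next lemma is needed only to cover the second form and to show tightness.

\begin{lemma}
\label{lem:bin}
For $k\in\cN$ and $q\in[p,1]$, we have $(R_k(q),1,\ldots,1,q^k,q^{k+1},\ldots,q^n)\in\overline{\RD}_{CEO}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bin}.
\end{proof}

\begin{corollary}
\label{cor:ceo}
Let $(R,D_1,\ldots,D_n)\in\overline{\RD}_{CEO}$. Suppose that $R=R_k(D_k^{1/k})$, or that
\[
D_k=\inf\{D:(R,1,\ldots,1,D,1,\ldots,1)\in\overline{\RD}_{CEO}\},
\]
where $D$ is the distortion for $k$ messages. Then $D_m\ge D_k^{m/k}$ for all $m\in\cN$, and in particular for all $m\ge k$.
\end{corollary}
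\begin{proof}
Under the first hypothesis, \eqref{eq:ceo} reads $g(D_k^{1/k})\ge g(D_m^{1/m})$, and $g$ is strictly decreasing.

Assume the second. If $R>R_k(p)$, then $D_k\le p^k$ by Lemma~\ref{lem:bin}, so $D_m\ge p^m\ge D_k^{m/k}$. Otherwise $R=R_k(q)$ for some $q\in[p,1]$, and $D_k\le q^k$ by Lemma~\ref{lem:bin}. Now \eqref{eq:ceo} gives $g(q)\ge g(D_m^{1/m})$, so $D_m\ge q^m\ge D_k^{m/k}$.
\end{proof}

\appendices

\section{Proof of Lemma~\ref{lem:rd}}
\label{app:rd}
For every $\hat x$ we have $\sum_x2^{-d^\lambda(x,\hat x)}\le1+2^{-\lambda}$. By Jensen's inequality,
\[
H(X_t|\hat X_t)-\bE[d^\lambda(X_t,\hat X_t)]
=\bE\left[\log\frac{2^{-d^\lambda(X_t,\hat X_t)}}{P_{X_t|\hat X_t}(X_t|\hat X_t)}\right]\le\log(1+2^{-\lambda}).
\]
Sum over $t$ and use $I(X^l;F)=l-H(X^l|F)\ge l-\sum_tH(X_t|\hat X_t)$. \qed

\section{Proof of Lemma~\ref{lem:ceo}}
\label{app:ceo}
Throughout, $i$ ranges over $\cM$ and $\hat X_t=\hat X_{\cM,t}$. Fix $t$ and define
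\[
B_i=\{N_{i,t}=0\},\qquad \pi_i=\Pr(B_i|X^l,F_i),\qquad E_i=B_i\cup\{\pi_i>\epsilon\}.
\]
Let $Q_{i,t}=\Pr(E_i|X^l)$. Since $B_i\subseteq E_i$ and $\Pr(B_i|X^l)=p$, we have $Q_{i,t}\ge p$. We bound both the rate and the distortion in terms of the $Q_{i,t}$.

\emph{Rate:} Given $(X^l,F_i)$, the probability of $E_i$ is either $1$ or at most $\epsilon$. Therefore
\[
H(N_{i,t}|X^l,F_i)\le H(1_{E_i}|X^l,F_i)+H(N_{i,t}|X^l,1_{E_i})
\le h(\epsilon)+\bE\left[Q_{i,t}\,h(p/Q_{i,t})\right].
\]
Subtracting from $H(N_{i,t}|X^l)=h(p)$ gives
\begin{equation}
\label{eq:rate}
I(N_{i,t};F_i|X^l)\ge\bE[g(Q_{i,t})]-h(\epsilon).
\end{equation}

\emph{Distortion:} Let $A=\bigcap_i\{\pi_i>\epsilon\}$ and $B=\bigcap_iB_i$. By conditional independence, $\Pr(B|X^l,F_\cM)=\prod_i\pi_i$, which exceeds $\epsilon^m$ on $A$. The event $A\cap\{\hat X_t\ne0\}$ is determined by $(X^l,F_\cM)$, so
\[
\epsilon^m\Pr(A,\hat X_t\ne0)\le\Pr(B,\hat X_t\ne0)=2\Pr(B,\hat X_t=-X_t).
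\]
The equality holds because, given $B$, the bit $X_t$ is uniform and independent of the observations $(Y_i^l)_{i\in\cM}$, and hence of $\hat X_t$. Since $\lambda\ge2\epsilon^{-m}$,
\[
\Pr(A)\le\Pr(\hat X_t=0)+\lambda\Pr(\hat X_t=-X_t)=\bE[d^\lambda(X_t,\hat X_t)].
\]
The events $E_i$ are conditionally independent given $X^l$, and $\Pr(B_i,\pi_i\le\epsilon)\le\epsilon$. Thus
\begin{equation}
\label{eq:dist}
\bE\prod_iQ_{i,t}=\Pr\Big(\bigcap_iE_i\Big)\le\Pr(A)+m\epsilon\le\bE[d^\lambda(X_t,\hat X_t)]+m\epsilon.
\end{equation}

\emph{Averaging:} Let $T$ be uniform on $\{1,\ldots,l\}$ and independent of everything else. By \eqref{eq:dist}, $p^m\le\bE\prod_iQ_{i,T}\le D+m\epsilon$. The variables $N_{i,1},\ldots,N_{i,l}$ are independent given $X^l$, so
\[
H(F_i|X^l)\ge I(N_i^l;F_i|X^l)\ge\sum_tI(N_{i,t};F_i|X^l).
\]
Using \eqref{eq:rate} and then \eqref{eq:jensen}, we conclude that
\[
\frac1{ml}\sum_iH(F_i|X^l)\ge\frac1m\sum_i\bE[g(Q_{i,T})]-h(\epsilon)\ge g\big((D+m\epsilon)^{1/m}\big)-h(\epsilon),
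\]
as claimed. \qed

\section{Proof of Lemma~\ref{lem:bin}}
\label{app:bin}
By continuity we may assume $p<q<1$. Fix $\epsilon>0$ and a finite $\lambda$, and let $l\to\infty$. Put $s=\lfloor(1-q)l\rfloor$ and $\rho=(1-q^k)/k$. Give each encoder $i$ a list of $\lceil2^{l(g(q)+\epsilon)}\rceil$ uniformly random $s$-subsets of $\{1,\ldots,l\}$, and a uniformly random map $\Gamma_i$ from $\{+1,-1\}^s$ to $\lceil2^{l(\rho+\epsilon)}\rceil$ bins. All of these choices are independent.

\emph{Encoding:} Encoder $i$ finds the first set $S_i$ in its list on which its observation has no erasures. It sends the index of $S_i$ and the bin $\Gamma_i(X_{S_i})$. If there is no such set, it sends a fixed message.

\emph{Decoding:} For each set $\cK$ of $k$ received messages, the decoder looks for a unique string on $\bigcup_{i\in\cK}S_i$ that matches the $k$ bins. It outputs the symbols so found, resolving conflicts arbitrarily, and erases all others.

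\emph{Analysis:} With probability tending to one, each encoder sees $(1-p+o(1))l$ symbols. A set in its list then qualifies with probability
\[
\binom{(1-p+o(1))l}{s}\Big/\binom ls=2^{-l(g(q)+o(1))},
\]
so all encoders find a set with probability tending to one. Given that they do, the $S_i$ are independent and, by symmetry, uniform. By concentration of the hypergeometric distribution, with probability tending to one any $j$ of them leave $(q^j+o(1))l$ positions uncovered.

Condition on such sets and on $X^l$; the maps $\Gamma_i$ remain independent and uniform. For a wrong candidate string for $\cK$, let $J\ne\emptyset$ be the set of $i\in\cK$ such that the candidate differs from $X^l$ on $S_i$. For a given $J$ of size $j$, there are at most $2^{l(q^{k-j}-q^k+o(1))}$ such candidates, since they agree with $X^l$ on $\bigcup_{i\in\cK\setminus J}S_i$. Each matches the bins with probability at most $2^{-lj(\rho+\epsilon)}$. We have $q^{k-j}-q^k\le j\rho$, because the left side is convex in $j$ and equality holds at $j=0$ and $j=k$. By the union bound, the probability that a wrong candidate matches tends to zero.

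Fix lists and maps for which the probability of any of the above failures tends to zero. A failure costs at most $\lambda$ per symbol. Hence
\[
(R_k(q)+3\epsilon,1,\ldots,1,q^k+\epsilon,\ldots,q^n+\epsilon)\in\RD_{CEO}(\lambda)
\]
for every finite $\lambda$. Letting $\epsilon\to0$ proves the lemma. \qed

\end{document}
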